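# On the Least Curvature of Unitary Bundles over Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bundles $SU(n)\to SU(n+1)\to S^{2n+1}$ through the curvature of their connections, measured in the trace norm. We prove that every unitary connection on a non-trivial bundle over the unit sphere $S^m$, $m\ge5$, has curvature at least $2$. This value is attained, for each $n\ge2$, by the canonical connection associated with $SU(n+1)$. For $m\ge9$ we show that there is no other connection of curvature $2$, unless the bundle reduces to $U(3)$. In particular, for even $n$, among the $n!/2$ bundles whose characteristic map lifts the suspended Hopf map, only $SU(n+1)$ and its mirror image have least curvature.

## 1. Introduction

The colour factor of the standard model group $U(1)\times SU(2)\times SU(3)$ is the total space of a principal bundle. It is the case $n=2$ of the family (Steenrod, 1951)
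$$SU(n)\to SU(n+1)\to S^{2n+1}.$$
Let $g_{n+1}:S^{2n}\to SU(n)$ be the characteristic map. Aguilar and Socolovsky (1998) prove that its projection to $S^{2n-1}$ is homotopic to a suspension of the Hopf map for even $n$, and is inessential for odd $n$. For $n=2$ this identifies $SU(3)$, since only one non-trivial bundle exists. They point out that uniqueness fails for larger $n$.

Indeed, $g_{n+1}$ generates $\Pi_{2n}(SU(n))\cong\mathbb Z_{n!}$ (Bott, 1958), and every odd multiple of $g_{n+1}$ satisfies their theorem. Finer information is known about reductions of the structure group (Atiyah and Todd, 1960; Adams and Walker, 1965; Crabb and Knapp, 1988), and there are explicit representatives (Püttmann and Rigas, 2003). Reductions, however, cannot distinguish one generator from another. Here we recover uniqueness by means of the gauge field.

Let $E$ be a Hermitian vector bundle of rank $n$ over the unit sphere $S^m$, with a smooth unitary connection of curvature $F$. Let $\|\cdot\|_1$ be the trace norm, *i.e.* the sum of the singular values. For $F$, and for a smooth map $f:S^d\to U(n)$, we put
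$$\|F\|=\max_{u,v\ \rm orthonormal}\|F(u,v)\|_1,\qquad \operatorname{dil}f=\max_{|v|=1}\|f^{-1}df(v)\|_1 .$$
The *canonical bundle* over $S^{2n+1}\subset\mathbb C^{n+1}$ has fibre $z^\perp$ at $z$ and the connection given by orthogonal projection. Its characteristic map is $g_{n+1}$, up to homotopy.

**Theorem 1.** *Every essential smooth map $S^d\to U(n)$, $d\ge4$, has $\operatorname{dil}f\ge4$. Every unitary connection on a non-trivial bundle over $S^m$, $m\ge5$, has $\|F\|\ge2$. For each $n\ge2$, the canonical bundle and its characteristic map attain these bounds.*

**Theorem 2.** *Let $m\ge9$, and suppose that the structure group of $E$ does not reduce to $U(3)$. If $\|F\|\le2$, then $m=2n+1$, and $E$ with its connection is the pull-back of the canonical bundle by an isometry of the sphere.*

**Corollary.** *Let $n\ge2$, and let $E_q$ be the bundle with characteristic map $q\,g_{n+1}$. Suppose that $q$ is prime to $n!$, or that $n$ is even and $q$ is odd. Then $E_q$ has a unitary connection with $\|F\|=2$ if and only if $q\equiv\pm1\pmod{n!}$.*

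The closest earlier results concern other targets. Essential maps between spheres that lower the dimension have dilatation at least $2$ (Olivier, 1966; Lawson, 1968), which gives Theorem 1 in rank two. Hopf projections are the unique Lipschitz minimizers in their homotopy classes (DeTurck, Gluck and Storm, 2013), a fact used in our last step. Gromov (1978) relates dilatation to Morse theory. His K-area (Gromov, 1996) bounds curvature from below when some Chern number is non-zero, which never happens on an odd-dimensional sphere.

In Section 2 we collect some linear algebra and pass from connections to characteristic maps. In Section 3 we study short paths in $U(n)$ and prove Theorem 1. In Section 4 we analyse the case of equality and prove Theorem 2. In Section 5 we return to $SU(n+1)$, in particular to $SU(5)$.

## 2. Curvature and characteristic maps

### 2.1. Hermitian matrices

Write a Hermitian matrix as $\xi=\xi_+-\xi_-$, with its positive and negative parts. Let $S=P_+-P_-$, where $P_\pm$ are mutually orthogonal projections. Then
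$$\operatorname{tr}S\xi\le\|\xi\|_1,\quad\text{with equality iff }\operatorname{range}\xi_\pm\subset\operatorname{range}P_\pm. \tag{1}$$

We say that $\xi$ *vanishes on* a subspace if $\psi^*\xi\psi=0$ for all $\psi$ in it. For $a,b\in\mathbb C^n$, define a Hermitian matrix $[a,b]$ by
$$i[a,b]=ab^*-ba^*.$$
Spans, independence and orthogonal complements in $\mathbb C^n$ are complex unless stated otherwise. We use five elementary facts.

**(a)** $\|[a,b]\|_1$ is twice the area of the real parallelogram on $a,b$.

**(b)** For $a\ne0$, the matrices vanishing on $a^\perp$ are the $[a,b]$, with $b$ unique modulo $\mathbb Ra$. If $[a,b]\ne0$, its range is $\operatorname{span}(a,b)$.

**(c)** Let $a,b$ be independent. Then $[a,b]$ vanishes on $e^\perp$ exactly when $e=\alpha a+\beta b\neq0$ with $\bar\alpha\beta$ real. The matrices vanishing on both $a^\perp$ and $b^\perp$ are the $[a,\lambda b]$, $\lambda\in\mathbb C$.

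**(d)** A non-zero Hermitian matrix cannot vanish on $e^\perp$ for all $e\ne0$ in a real 3-dimensional subspace.

**(e)** Let $T,T'$ be real-linear maps into $\mathbb C^n$, where the image of $T$ spans at least two dimensions. If $T'v\in\mathbb C\,Tv$ whenever $Tv\ne0$, then $T'=\lambda T$ for a constant $\lambda$.

Facts (a)–(c) are computations in a basis adapted to $a,b$. Fact (d) follows from (b) and (c), since $\operatorname{Im}\bar\alpha\beta$ has signature $(2,2)$. For (e), compare $v$, $v'$ and $v+v'$ with $Tv,Tv'$ independent.

The following is a variant of Cartan's lemma.

*Proposition.* Let $T:V\to\mathbb C^n$ be real-linear, with image spanning at least three dimensions. Let $G$ be a real-linear map from $V$ to Hermitian matrices such that $G(v)$ vanishes on $(Tv)^\perp$ for all $v$. Then $G(v)=[Tv,t]$ for a unique $t\in\mathbb C^n$.

*Proof.* Write $G(v)=[Tv,a(v)]$. Suppose that $Tv,Tv'$ are independent, and apply the identity $G(v)+G(v')=G(v+v')$ to vectors orthogonal to both. This gives
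$$a(v)-a(v')\in\operatorname{span}(Tv,Tv').$$
Fix such a pair $v_1,v_2$, and choose $t$ with $a(v_j)-t\in\mathbb C\,Tv_j$ for $j=1,2$.

On the dense open set where $Tv\notin\operatorname{span}(Tv_1,Tv_2)$, the vector $a(v)-t$ lies in $\operatorname{span}(Tv,Tv_j)$ for both $j$, hence in $\mathbb C\,Tv$. On this set
$$G(v)-[Tv,t]=\gamma(v)\,Tv(Tv)^*$$
with $\gamma(v)$ real. The left side is linear, so comparing $v,v',v+v'$ gives $\gamma=0$. Uniqueness follows from (b). QED

### 2.2. The canonical connection

Write $F=i\Phi$. For the canonical bundle, let $T:T_zS^{2n+1}\to z^\perp$ be the orthogonal projection. The trivial connection on $z^\perp\oplus\mathbb Cz$ has off-diagonal blocks $T$ and $-T^*$. Its flatness gives $F=T\wedge T^*$, that is,
$$\Phi(u,v)=[Tu,Tv].$$
Since $T$ is a contraction, (a) gives $\|F\|\le2$.

### 2.3. The characteristic map of a connection

Fix $p\in S^m$ and put $d=m-1$. Let $S^d$ be the unit sphere of $W=T_pS^m$. For $x\in S^d$, let $f(x)$ be parallel transport along
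$$\gamma_x(r)=p\cos r+x\sin r,\qquad 0\le r\le\pi.$$
After choosing frames at $\pm p$, the map $f:S^d\to U(n)$ is a characteristic map of $E$.

For $v\perp x$, let $\Phi_r(x,v)$ denote $\Phi(\gamma_x'(r),v)$ transported back to $E_p$. The variation formula for parallel transport reads
$$f(x)^{-1}df_x(v)=i\int_0^\pi\sin r\;\Phi_r(x,v)\,dr. \tag{2}$$
Hence $\operatorname{dil}f\le2\|F\|$.

## 3. Short paths in $U(n)$

### 3.1. Polygons

Fix $A\in U(n)$ and $\tau\in\mathbb R$ with $\det A=e^{i\tau}$. A *polygon* is a sequence $1=g_0,\dots,g_N=A$ with $g_j=g_{j-1}e^{i\xi_j}$, where the $\xi_j$ are small Hermitian matrices and $\sum\operatorname{tr}\xi_j=\tau$. Its *energy* is $N\sum\operatorname{tr}\xi_j^2$, and its *length* is $\ell=\sum\|\xi_j\|_1$.

We recall the Morse theory of these spaces (Bott, 1956; Milnor, 1963, Sections 16 and 23). For $N$ large compared with $c$, the polygons of energy less than $c$ form a manifold on which the energy is a Morse–Bott function with compact sublevel sets. Up to a time scale, its negative gradient flow is
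$$g_j^{-1}\dot g_j=i(\xi_{j+1}-\xi_j),\qquad 0<j<N.$$
The critical points are the geodesics $\xi_j=H/N$, where $e^{iH}=A$ and $\operatorname{tr}H=\tau$. Those with a given spectrum $H_1,\dots,H_n$ form a flag manifold $C$, and
$$\operatorname{index}C+\dim C=D(H):=2\sum_{j<k}\left\lfloor\frac{|H_j-H_k|}{2\pi}\right\rfloor .$$

The polygons flowing to $C$ form its *stratum*. This is a submanifold of codimension $\operatorname{index}C$, which fibres over $C$ with Euclidean fibres. An open union of strata is obtained, up to homotopy, by attaching the negative disc bundles in order of increasing energy. It therefore has the homotopy type of a complex of dimension at most the largest $D(H)$ that occurs.

The next proposition uses the idea of Atiyah and Bott (1983) of comparing all convex invariant functionals at once.

*Proposition.* The length does not increase along the flow. If a polygon flows to $H$ and has length $\|H\|_1$, then $\operatorname{tr}S\xi_j=\|\xi_j\|_1$ for all $j$, where $S=\operatorname{sign}H$.

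*Proof.* Let $\phi$ be a smooth, convex, conjugation-invariant function of a Hermitian matrix. Since $\nabla\phi(\xi)$ commutes with $\xi$,
$$\frac d{dt}\sum_j\phi(\xi_j)=-\sum_j\operatorname{tr}\big(\nabla\phi(\xi_{j+1})-\nabla\phi(\xi_j)\big)(\xi_{j+1}-\xi_j)\le0. \tag{3}$$
Taking $\phi=\operatorname{tr}\sqrt{\xi^2+\epsilon}$ and letting $\epsilon\to0$ proves the first statement.

In the case of equality, both $\ell$ and $\sum\operatorname{tr}\xi_j$ are constant. Hence $\sum\operatorname{tr}(\xi_j)_+=\operatorname{tr}H_+$ at all times.

Let $\phi$ be the sum of the $s$ largest eigenvalues, where $s=\operatorname{rank}H_+$. Near $H/N$ it is smooth, and its gradient is the corresponding spectral projection. For large $t$, the sum $\sum\phi(\xi_j)$ decreases to $\operatorname{tr}H_+$ and is also at most $\operatorname{tr}H_+$, so it is constant. Each term in (3) then vanishes. Because of the spectral gap, all the $\xi_j(t)$ have the same top spectral projection $P(t)$.

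Fix a large $t_0$. The projection $P=P(t_0)$ commutes with $A$, and conjugation by $2P-1$ is a symmetry of the flow which fixes the polygon at time $t_0$. It therefore fixes the whole trajectory. For $t\geq t_0$, the number $\operatorname{tr}PP(t)$ is a continuous integer, so $P(t)=P$. Thus $P$ is the projection onto the range of $H_+$.

Now $\sum\operatorname{tr}P\xi_j$ is a continuous choice of argument for $\det(A|_{\operatorname{range}P})$. It is therefore always equal to $\operatorname{tr}H_+$. The same reasoning applies to $H_-$. We obtain $\sum\operatorname{tr}S\xi_j=\|H\|_1=\sum\|\xi_j\|_1$, and (1) finishes the proof. QED

Let $Y$ be the union of the strata with $\|H\|_1\le4\pi$, and $Y'$ the union of those with $\|H\|_1<4\pi$. Both are open. They consist of the polygons that eventually enter $\{\ell<4\pi+\epsilon\}$, for small $\epsilon$, and $\{\ell<4\pi\}$, respectively.

### 3.2. Geodesics of length at most $4\pi$

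There is a unique vector $\theta$ with
$$\theta_1\ge\dots\ge\theta_n\ge\theta_1-2\pi,\qquad \sum\theta_j=\tau,$$
such that the $e^{i\theta_j}$ are the eigenvalues of $A$. It depends continuously on $(A,\tau)$, being the alcove coordinate on the universal cover of $U(n)$. Put
$$a_j=\max(\theta_j,0),\qquad b_k=\max(-\theta_{n+1-k},0),\qquad \sigma=\sum_j|\theta_j|.$$

We say that $H$ has *type* $(j,k)$ if its spectrum is obtained from $\theta$ by lowering $\theta_j$ and raising a different entry $\theta_{n+1-k}$, each by $2\pi$. From $|t-2\pi|\ge2\pi+|t|-2\max(t,0)$ we get
$$\|H\|_1\ge4\pi+\sigma-2(a_j+b_k). \tag{4}$$
Call $(j,k)$ *admissible* if $a_j+b_k\ge\sigma/2$. By (4), only admissible types occur in $Y$, and in $Y'$ the inequality is strict.

*Proposition.* Let $\|H\|_1\le4\pi$.

i) We have $\sigma\le\|H\|_1$.

ii) If $\sigma<4\pi$, then $H$ has spectrum $\theta$ or has some type $(j,k)$.

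iii) If $\sigma=4\pi$ and $\theta_n<0<\theta_1$, then $H$ has spectrum $\theta$.

iv) If $H$ has spectrum $\theta$, then either $D(H)=0$ or $H$ also has type $(1,1)$.

v) If $b_1>b_2$ and $H$ has type $(j,1)$, then $D(H)=2\,\#\{l:\theta_l\ge\theta_j\}$. The symmetric statement holds for type $(1,k)$ when $a_1>a_2$.

*Proof.* Label the eigenvalues of $H$ as $\theta_j+2\pi\lambda_j$, with $\sum\lambda_j=0$ and $|\lambda|=\sum|\lambda_j|$ as small as possible. If $\lambda_k>0>\lambda_j$, the $k$-th eigenvalue exceeds the $j$-th by at least $2\pi$. Moving each of them by $2\pi$ towards the other does not increase the norm. Repeating this leads to $\theta$, which proves i).

The inequality $\|H\|_1\ge2\pi|\lambda|-\sigma$ gives ii).

In iii), suppose that $\lambda\ne0$. The last of these moves starts from a spectrum of some type $(j,k)$ and of norm $4\pi$. By (4), $a_j+b_k\ge2\pi$, which forces $\theta_j-\theta_{n+1-k}=2\pi$. That spectrum is then a permutation of $\theta$, and relabelling lowers $|\lambda|$, a contradiction.

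For iv), $D(H)\ne0$ means that $\theta_1-\theta_n=2\pi$.

In v), $\theta_n$ is a simple entry. The only differences that reach $2\pi$ are those between $\theta_j-2\pi$ and either $\theta_n+2\pi$ or an entry $\theta_l\ge\theta_j$ with $l\ne j$. All of them are less than $4\pi$. QED

### 3.3. The lower bound

Let $f:S^d\to U(n)$ be smooth, with $d\geq4$. For orthonormal $x,u$, consider the *meridian*
$$g_u(s)=f(x)^{-1}f(x\cos s+u\sin s),\qquad 0\le s\le\pi.$$
It ends at $A(x)=f(x)^{-1}f(-x)$. Its total change $\tau(x)$ of $\arg\det$ does not depend on $u$. Replacing $x$ by $-x$ inverts $A$, changes the sign of $\tau$, and interchanges $a_j$ and $b_j$.

Inscribe in $g_u$ the polygon with vertices $g_u(\pi j/N)$. Short one-parameter segments minimize the trace length (Antezana, Larotonda and Varela, 2014), so each side satisfies $\|\xi_j\|_1\le(\pi/N)\operatorname{dil}f$. As $u$ ranges over the equator $S^{d-1}$, we get a family of polygons representing $[f]\in\Pi_d(U(n))\cong\Pi_{d-1}(\Omega U(n))$.

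*Proof of Theorem 1.* Suppose that $\operatorname{dil}f<4$. We show that $f$ is inessential. The case $n=1$ is clear.

For $n=2$ we follow Lawson (1968). Write $f=e^{i\varphi}f_0$ with $f_0:S^d\to SU(2)=S^3$. Then $f_0$ has dilatation less than $2$ for the round metric. By the Borsuk–Ulam theorem, $f_0(x)=f_0(-x)$ for some $x$. Every point is within $\pi/2$ of $x$ or of $-x$, so $f_0$ omits $-f_0(x)$.

Let $n\ge3$. The function $(a_1-a_2)-(b_1-b_2)$ is continuous and odd, so it vanishes at some $x$. At that point, for $(j,k)\ne(1,1)$,
$$a_j+b_k\le\tfrac12(a_1+a_2+b_1+b_2)\le\sigma/2.$$
The family lies in $Y'$, where only the spectrum $\theta$ and the type $(1,1)$ can occur. If the latter occurs, then $a_1>a_2$ and $b_1>b_2$, so it has $D=2$.

Thus $Y'$ is homotopy equivalent to a point or to $S^2$. Since $d-1\ge3$, every map $S^{d-1}\to S^2$ factors through the Hopf map $S^3\to S^2$. But $\Pi_3(\Omega U(n))=\Pi_4(U(n))=0$, so $f$ is inessential.

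The bound for connections follows from (2). The canonical bundle is non-trivial for $n\geq2$ and has $\|F\|\le2$, so both bounds are attained. QED

*Remark.* The vanishing of $\Pi_4(U(n))$ for $n\ge3$ comes from the fact that the characteristic map of $SU(3)$ is the suspended Hopf map. The result of Aguilar and Socolovsky for $SU(3)$ thus enters the lower bound in every higher rank.

## 4. Connections of curvature 2

Throughout this section $m\ge9$, $\|F\|\le2$, and $E$ does not reduce to $U(3)$. In particular $n\ge4$. We fix $p$ and the map $f$ of Section 2.3.

For each $x$, the family of polygons lies in $Y$. The pair $(\Omega U(n),\Omega U(3))$ is 5-connected. Hence:

$(*)$ *The family cannot factor, up to homotopy, through a complex of dimension at most $4$.*

### 4.1. Meridians of maximal length

Let $R=R(x)$ be the compact set of those $u$ whose polygon lies in $Y\setminus Y'$. For $u\in R$, let $H(u)$ be its limit, and put $S(u)=\operatorname{sign}H(u)$.

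*Proposition.*

i) For $u\in R$ and $0\le r\le\pi$, we have $\operatorname{tr}S(u)\Phi_r(x,u)=2$.

ii) Let $x,u\in W$ be any orthonormal pair, and let $S=P_+-P_-$ satisfy $\operatorname{tr}S\Phi(x,u)=2$. Then, for all $y\in W$,
$$\operatorname{tr}S\Phi(x,y)=2\langle u,y\rangle,$$
and both $\Phi(x,y)$ and $\Phi(u,y)$ vanish on $\ker S$. In particular, $H(u)$ determines $u\in R$.

iii) If $Y'$ is contractible and $Y\setminus Y'$ is a single stratum of codimension $2$, then $\dim R\ge d-3$.

*Proof.* i) Write $S=S(u)$. The polygon has length exactly $4\pi$, so Section 3.1 gives $\operatorname{tr}S\xi_1=\|\xi_1\|_1=4\pi/N$.

For $0<s<\pi/N$, the two-sided polygon $1,\ g_u(s),\ g_u(\pi/N)$ flows to $\xi_1$ and has length $\|\xi_1\|_1$. Apply Section 3.1 to it. Its first side $\xi'$ satisfies $\operatorname{tr}(\operatorname{sign}\xi_1)\xi'=\|\xi'\|_1=4s$. By (1), also $\operatorname{tr}S\xi'=4s$.

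Letting $s\to0$ and using (2), we find $\int_0^\pi\sin r\,\operatorname{tr}S\Phi_r(x,u)\,dr=4$. The trace in the integrand is at most $2$, so it equals $2$ throughout.

ii) Let $K$ be any Hermitian contraction supported on $\ker S$. The linear form $y\mapsto\operatorname{tr}(S+K)\Phi(x,y)$ has norm at most $2$, and by (1) it takes the value $2$ at $u$. It is therefore $2\langle u,y\rangle$, whatever $K$ is. For $\Phi(u,y)$, use the pair $(u,-x)$.

iii) The stratum is closed in $Y$ and simply connected. On the preimage $O$ of a tubular neighbourhood, the family determines a section of an oriented plane bundle, with zero set $R$.

If $\dim R\le d-4$, Alexander duality gives $H^2(O,O\setminus R)=0$. The relative Euler class then vanishes, so the section can be made nowhere zero by a change near $R$. This deforms the family into $Y'$, contrary to $(*)$. QED

### 4.2. Great circles with trivial holonomy

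Consider the continuous odd function
$$\mu(x)=(a_1-a_2)-(b_1-b_2)+\tau/4,$$
and let $M\subset S^d$ be its zero set. Every 2-dimensional subspace of $W$ meets $M$. In particular, $M$ spans a subspace of codimension at most one.

*Proposition.* If $x\in M$, then $\theta(x)=0$.

*Proof.* Replacing $x$ by $-x$, we may assume that $\tau\ge0$.

Suppose first that $\tau>0$. Then $b_1-b_2>a_1-a_2$, so $a_1+b_2<\sigma/2$ and no pair $(j,k)$ with $k\ge2$ is admissible.

Put $\beta=\sum_{k\ge2}b_k$, so that $\sigma/2=b_1+\beta+\tau/2$. If $(3,1)$ were admissible, we would have $a_3\ge\beta+\tau/2$. Since $b_2\le\beta$ and $a_1\le b_1+\beta+\tau-a_2-a_3$, this would give
$$\tau/4=b_1-b_2-a_1+a_2\ge2a_2+a_3-\tau-2\beta\ge\tau/2,$$
which is false. So only $(1,1)$ and $(2,1)$ can be admissible. By Section 3.2, $D\le4$ throughout $Y$, contradicting $(*)$.

Thus $\tau=0$ and $a_2+b_1=a_1+b_2$. If $(2,1)$ is not admissible, then $D\le2$ throughout $Y$, which is again impossible. Hence $a_1+a_2+b_1+b_2=\sigma$, and it follows that
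$$\theta=(a_1,a_2,0,\dots,0,-a_2,-a_1),\qquad a_1\le\pi.$$
Four cases with $a_1>0$ must be excluded.

*Case 1: $a_1>a_2>0$.* The admissible pairs are $(1,1)$, $(2,1)$ and $(1,2)$. Thus $D\le4$, contradicting $(*)$.

*Case 2: $a_1=a>0$ and $a_2=0$.* Let $K$ be the plane on which $A\ne1$. The set $Y'$ has the homotopy type of $S^2$, and $Y\setminus Y'$ consists of two closed strata of codimension $4$.

In the first stratum, $H$ has eigenvalues $a,\ 2\pi-a$ on $K$, eigenvalue $-2\pi$ on a line $L\perp K$, and is zero elsewhere. The second stratum is symmetric.

Suppose that $u,u'\in R$ belong to the first stratum, with lines $L,L'$. By Section 4.1 and (1), $\Phi(x,u')$ is non-negative on $K$, non-positive on $L'$ and zero elsewhere. It also vanishes on $(K\oplus L)^\perp$. So if $L'\ne L$, its negative part is zero. Whether or not $L'=L$, we obtain $\operatorname{tr}S(u)\Phi(x,u')=2$, and hence $u'=u$.

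The family therefore meets each of the two strata at most once. It lies in the union of $Y'$ and two small coordinate balls. Up to homotopy this union is $Y'$ with two 4-cells attached, contradicting $(*)$.

*Case 3: $0<a_1=a_2<\pi$.* Here $Y'$ is contractible, and $Y\setminus Y'$ is the stratum of a critical manifold $\mathbb CP^1\times\mathbb CP^1$ of index $2$. The map $u\mapsto H(u)$ embeds $R$ in this manifold. Thus $\dim R\le4<d-3$, contradicting Section 4.1.

*Case 4: $a_1=a_2=\pi$.* Now $Y$ is the single stratum of the Grassmannian $Gr_2(\mathbb C^4)$, and $R=S^{d-1}$ embeds in this 8-manifold. Hence $d=8$. Since $\Pi_8(U(n))=0$ for $n\ge5$, we have $n=4$. The map $f$ is homotopic to $(s,u)\mapsto e^{i\pi sS(u)}$.

Fix a unit vector $e_0\in\mathbb C^4$. The projection of this map to $U(4)/U(3)=S^7$ is the suspension of the composite
$$S^7\to Gr_2(\mathbb C^4)\to S^6,\qquad u\mapsto S(u)\mapsto S(u)e_0.$$
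The group $H^6(Gr_2(\mathbb C^4);\mathbb Z_2)$ is generated by $c_1c_2=Sq^2c_2$. Since $Sq^2Sq^2=Sq^3Sq^1$, the operation $Sq^2$ is zero on $H^6$ of the mapping cone of the first arrow. It is then also zero on $H^6$ of the mapping cone of the composite. As $Sq^2$ detects $\Pi_7(S^6)$, the composite is inessential. So $E$ reduces to $U(3)$, a contradiction. QED

### 4.3. The curvature along these circles

*Proposition.* For each $x\in M$ there are a unit vector $z(x)\in E_p$, a real-linear map $B_x:W\to E_p$ with values real-orthogonal to $z(x)$, and a subspace $V(x)\subset x^\perp$ of dimension at least $m-3$, such that
$$\Phi(x,y)=[z(x),B_xy]\quad(y\in W),\qquad B_x\text{ is isometric on }V(x).$$
Moreover, there are $u_1,u_2\in V(x)$ such that, for small $r\ge0$, the ranges of $\Phi_r(x,u_1)$ and $\Phi_r(x,u_2)$ are two distinct complex planes independent of $r$.

*Proof.* Since $\theta=0$, the set $Y'$ is contractible. Its complement in $Y$ is the stratum with spectrum $(2\pi,0,\dots,0,-2\pi)$, which has codimension $2$. Thus $\dim R\ge d-3\ge5$, and the span $V=V(x)$ of $R$ has dimension at least $m-3\ge6$. By Section 4.1 ii), $\Phi(x,\cdot)$ is injective on $V$.

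For $u\in R$, let $K(u)$ be the range of $S(u)$, a complex plane. The range of $\Phi(x,u)$ lies in $K(u)$, and every $\Phi(x,y)$ vanishes on $K(u)^\perp$.

If $K(u)\cap K(u')=0$, then $K(u)^\perp$ projects onto $K(u')$, which would force $\Phi(x,u')=0$. So these planes meet pairwise. Consequently they have a common line or lie in a common 3-space. They are not all equal, since $\dim V>4$.

Suppose that they have no common line. Then three of their normals $\nu_1,\nu_2,\nu_3$ form a basis of the 3-space. The Hermitian forms on that space for which all $\nu_j$ are isotropic make up a 6-dimensional space, and $\Phi(x,V)$ must be all of it. The only common isotropic vectors of these forms are the multiples of the $\nu_j$. So there are only three planes, and $R$ lies in three subspaces of dimension at most $4$. This contradicts $\dim R\ge5$.

Let $z$ be a unit vector on the common line. Given $u'\in R$, choose $u$ with $K(u)\ne K(u')$. Then $K(u)^\perp$ projects onto $K(u')\cap z^\perp$, so $\Phi(x,u')$ vanishes on $z^\perp$. Hence $\Phi(x,v)=[z,Bv]$ on $V$, with $Bv$ real-orthogonal to $z$. By (a), $B$ is a contraction which preserves the norm on $R$. It is therefore isometric on $V$.

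Let $w(v)$ be the projection of $Bv$ to $z^\perp$. The map $w$ has real rank at least $m-4\ge5$. For every unit $v\in V$, apply Section 4.1 ii) with $S=\operatorname{sign}\Phi(x,v)$. It shows that each $\Phi(x,y)$ vanishes on $\{z,w(v)\}^\perp$. By (d), $\Phi(x,y)$ vanishes on $z^\perp$, and this extends $B$ to $W$.

Finally, choose $u_1,u_2\in R$ with $w(u_1),w(u_2)$ independent. By Section 4.1 i), the range of $\Phi_r(x,u_j)$ lies in $K(u_j)$. It equals $K(u_j)$ for small $r$, since it does so at $r=0$. QED

### 4.4. The curvature at a point

*Proposition.* One of the following holds at $p$.

**I.** $\Phi(v,y)=\varepsilon[Tv,Ty]$ for all $v,y$, where $\varepsilon=\pm1$ and $T:W\to E_p$ is a real-linear contraction that is isometric on a hyperplane.

**II.** All the $z(x)$, $x\in M$, lie on one complex line, and every $\Phi(v,y)$ vanishes on its orthogonal complement.

*Proof.* Fix $x\in M$, and use $z,B,V,w$ as above. By Section 4.1 ii), $\Phi(v,y)$ vanishes on $\{z,w(v)\}^\perp$ for $v\in V$. By Section 2.1, its compression to $z^\perp$ is $[w(v),t(y)]$ for a linear map $t$. Since $\Phi(v,v)=0$, fact (e) gives $t=\kappa w$ on $V$, with $\kappa$ real. Thus
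$$\Phi(v,v')\big|_{z^\perp}=\kappa\,[w(v),w(v')],\qquad v,v'\in V. \tag{5}$$

Choose real-linearly independent $x_1,\dots,x_s\in M\cap V$, with $s=\dim V-1$, such that the $w(x_j)$ are pairwise independent over $\mathbb C$. This is possible because $M$ meets every 2-plane, while at each step only finitely many subspaces of codimension at least two in $V$ must be avoided. Let $Q$ be the real span of $x,x_1,\dots,x_s$. It has dimension at least $m-3$.

*The case $\kappa=0$.* Suppose that $y\in M$, and that $\Phi(y,v)$ vanishes on $z^\perp$ for all $v$ in a subspace of dimension at least $m-3$. We claim that $z(y)\in\mathbb Cz$.

Otherwise, $B_y$ maps this subspace into $\mathbb Cz+\mathbb Rz(y)$. Its values are real-orthogonal to $z(y)$, so they lie in a real plane. But the subspace meets $V(y)$ in dimension at least $m-6\ge3$, and $B_y$ is injective there. This proves the claim.

By (5), the claim applies to each $x_j$, with the subspace $V$. It then applies to every $y\in M$, with the subspace $Q$. Since $M$ spans at least a hyperplane, antisymmetry gives II.

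*The case $\kappa\ne0$.* By (5), $z(x_j)\notin\mathbb Cz$. Apply (c) to $\Phi(x,x_j)=[z,Bx_j]$. It shows that $z(x_j)$ is proportional to $T_j=Bx_j+s_jz$ for some real $s_j$. By (c) and (5),
$$\Phi(x_j,x_k)=\kappa[T_j,T_k].$$
Define $T$ on $Q$ by $Tx=|\kappa|^{1/2}z/\kappa$ and $Tx_j=|\kappa|^{1/2}T_j$. Then $\Phi=\varepsilon[T\cdot,T\cdot]$ on $Q$, where $\varepsilon=\operatorname{sign}\kappa$.

By (a), $T$ does not increase areas. It preserves the area of the planes spanned by $x$ and $x_j$. It also preserves the area of those spanned by $x_1$ and a vector of $Q\cap V(x_1)$, a space of dimension at least $3$.

If the largest singular value of $T$ were simple, all these planes would contain its singular vector. That vector would be proportional to both $x$ and $x_1$, which is impossible. Hence the two largest singular values equal $1$. All the planes just listed then lie in the subspace on which $T$ is isometric, so $T$ is isometric on $Q$.

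Now let $Q$ be any proper subspace of dimension at least $m-3$ on which $\Phi=\varepsilon[T\cdot,T\cdot]$ with $T$ isometric. For orthonormal $v,v'\in Q$, Section 4.1 ii) shows that $\Phi(v,y)$ vanishes on $\{Tv,Tv'\}^\perp$. Varying $v'$ and using (d), we see that it vanishes on $(Tv)^\perp$. By Section 2.1, $T$ extends linearly to $W$ so that
$$\Phi(v,y)=\varepsilon[Tv,Ty],\qquad v\in Q,\ y\in W.$$

Let $y_1\perp Q$, and apply the area inequality to the pairs $v,\ v'+ty_1$. The term of first order in $t$ shows that $Ty_1$ is real-orthogonal to $TQ$. The pair $v,y_1$ then gives $|Ty_1|\le|y_1|$. If $Q$ is a hyperplane, this proves I.

Otherwise, choose $y\in M\setminus Q$, with component $y_1$ orthogonal to $Q$, and a unit vector $v\in Q\cap V(y)$. The equality $\|\Phi(y,v)\|_1=2$ forces $|Ty_1|=|y_1|$. We may then replace $Q$ by $Q+\mathbb Ry$. Repeating this leads to a hyperplane. QED

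### 4.5. Proof of the main result

We now let $p$ vary and prove Theorem 2.

*Alternative I holds everywhere.* The tensors in I form a compact set. If I fails at some point, then II holds on an open set.

On that set, the distinguished line is the intersection of the ranges of two curvature operators of rank two, as in Section 4.3. It is therefore a smooth line bundle. By the last statement of Section 4.3, it is parallel in every direction $x\in M$.

For a local unit section $z$ of this line bundle, let $\beta(v)$ be the projection of $\nabla_vz$ to $z^\perp$. Since $\beta$ vanishes on $M$, its real rank is at most one. Pass to a smaller open set on which this rank is constant.

For vector fields $X,X'$ in $\ker\beta$, the projection of $F(X,X')z$ to $z^\perp$ is $-\beta$ applied to their Lie bracket. It therefore lies in a fixed real line at each point. But for $x\in M$, the projection of $F(x,v)z$ is $-w(v)$, and $w$ has rank at least $4$ on $V(x)\cap\ker\beta$. This contradiction proves I at every point.

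*The form $T$ is smooth up to a phase.* The image of $T$ has real dimension at least $8$, so it spans at least four complex dimensions.

Suppose that $\varepsilon[Tv,Ty]=\varepsilon'[T'v,T'y]$ for all $v,y$. Intersecting ranges as $y$ varies gives $T'v\in\mathbb C\,Tv$ whenever $Tv\neq0$. By (e), $T'=\lambda T$, and then $|\lambda|=1$ and $\varepsilon'=\varepsilon$.

Likewise, suppose that $[\dot Tv,Ty]+[Tv,\dot Ty]=0$ for all $v,y$. Applying this to vectors orthogonal to $Tv$ and $Ty$ gives $\dot T=\lambda T$, with $\lambda$ imaginary.

Thus $(\varepsilon,T\bmod U(1))\mapsto\Phi$ is an injective immersion. Since the $T$ in I form a compact set, $\varepsilon$ is constant and $T$ has smooth local choices. These define a Hermitian line bundle $L$ and a global 1-form $T$ with values in $\operatorname{Hom}(L,E)$, satisfying $F=\varepsilon T\wedge T^*$.

*The Bianchi identity.* We argue as in the classical derivation of the Codazzi equation from the Gauss equation (Allendoerfer, 1939). Choose a local unit section of $L$, and put $\Delta=d^\nabla T$. Then
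$$\sum_{\rm cyclic}[\Delta(u,v),Ty]=0. \tag{6}$$
When $Tu,Tv,Ty$ are independent, apply (6) to vectors orthogonal to all three. This gives $\Delta(u,v)\in\operatorname{span}(Tu,Tv,Ty)$. Varying $y$, we get $\Delta(u,v)\in\operatorname{span}(Tu,Tv)$.

Fact (e), applied modulo $\mathbb C\,Tu$, now gives
$$\Delta(u,v)=\omega(u)Tv-\omega(v)Tu.$$
Fixing $v$ shows that $\omega$ is a linear form, and substituting in (6) gives $\operatorname{Re}\omega=0$. The form $\omega$ is unique and smooth. It defines a unitary connection $\nabla^L$ for which $T$ is covariantly closed.

*A flat extension.* On $E\oplus L$, consider the connection
$$\begin{pmatrix}\nabla&T\\-\varepsilon T^*&\nabla^L\end{pmatrix}.$$
It preserves the Hermitian form $|\cdot|_E^2+\varepsilon|\cdot|_L^2$. All blocks of its curvature vanish, except possibly the lower diagonal block $\Theta$. Its Bianchi identity gives $T\wedge\Theta=0$, and evaluation on triples with independent images gives $\Theta=0$.

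Since $S^m$ is simply connected, $E\oplus L$ is the trivial bundle $\mathbb C^{n+1}$ with its trivial connection. The line $L$ defines a map $\varphi:S^m\to\mathbb CP^n$, and $E=L^\perp$ carries the projected connection.

If $\varepsilon=-1$, then $\varphi$ takes values in the ball of negative lines, and $E$ is trivial. So $\varepsilon=1$, and $d\varphi=T$.

The map $\varphi$ is essential, whence $m\ge2n+1$. Its rank is at least $m-1$, whence $m\le2n+1$. Thus $\varphi:S^{2n+1}\to\mathbb CP^n$ has non-zero Hopf invariant and Lipschitz constant $1$.

By Theorem A of DeTurck, Gluck and Storm (2013), such a map is the Hopf projection, up to isometries of domain and range. Every isometry of $\mathbb CP^n$ lifts to an isometry of $S^{2n+1}$. Hence $E$, with its connection, is the pull-back of the canonical bundle by an isometry. QED

## 5. The case of $SU(n+1)$

*Proof of the Corollary.* The canonical bundle and its pull-back by a reflection give connections with $\|F\|=2$ for $q=\pm1$. For $n=2,3$, the hypotheses allow no other values of $q$.

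Let $n\ge4$. By Theorem 2, it suffices to show that $E_q$ does not reduce to $U(3)$.

If $n$ is even and $q$ is odd, then $q\,g_{n+1}$ projects to the suspended Hopf map (Aguilar and Socolovsky, 1998). So $E_q$ does not even reduce to $U(n-1)$.

If $q$ is prime to $n!$ and $E_q$ reduces to $U(3)$, then so does $E_1$. The fibration $U(n+1)/U(3)\to S^{2n+1}$ then has a section. By Atiyah and Todd (1960), a section of the fibration of complex $k$-frames over $S^{2n+1}$ can exist only if $2^{k-1}$ divides $n+1$. Here $k=n-2$, and $2^{n-3}$ does not divide $n+1$ for any $n\ge4$. QED

For example, twelve $SU(4)$-bundles over $S^9$ have a characteristic map that lifts the suspended Hopf map. Only $SU(5)$ and its mirror image admit a unitary connection of curvature $2$, and this connection is unique up to isometries and gauge transformations.

*Remark.* Some restriction on $m$ is needed in both theorems. The half-spinor bundles of $S^4$ and $S^6$ are non-trivial and have $\|F\|=1$ and $\|F\|=2$, respectively.

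*Remark.* We have not classified the connections with $\|F\|=2$ when $m\le8$, or on bundles that reduce to $U(3)$. For $SU(3)$ and $SU(4)$, in particular, we prove that the canonical connection is minimal, but not that it is the only minimizer. All our statements concern $U(n)$-connections. The lower bound applies to $SU(n)$-connections as a special case, but the canonical connection has a non-flat $U(1)$ part.
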